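# Exact Nash regions of interference channels with noisy output feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quintero, Perlaza, Gorce and Poor stated that the η-Nash region of the linear deterministic interference channel with noisy feedback is the capacity region intersected with a box. We show that their converse is false, because feedback lets a transmitter detect deviations and punish them. We determine the true region for all six channel parameters and every η > 0. It contains the published region, can exceed it by an unbounded amount, and is not always the capacity region intersected with a box. We also determine the η-Nash region of the Gaussian channel with noisy or perfect feedback, in terms of its capacity region, for every η > 0. Earlier Gaussian results with feedback were approximate and required η ≥ 1.

## 1. The game and previous results

Throughout, $\{i,j\}=\{1,2\}$, logarithms are binary, $h_2$ is binary entropy, and $\mathcal C$ is the capacity region of the channel under discussion.

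### The game

We use the game of Berry and Tse [2], with feedback as in [1]. A strategy of user $i$ consists of a block length $N_i$, a message of $M_i$ uniform bits, a random variable $\Omega_i$ shared only by transmitter $i$ and receiver $i$, an encoder and a decoder. The encoder may use the feedback from earlier channel uses of the block. The strategy is repeated in successive blocks with fresh messages and randomness.

In the $\varepsilon$-game, user $i$ earns $M_i/N_i$ if its average bit error probability is at most $\varepsilon$ in every block, and earns 0 otherwise. An η-equilibrium is a strategy pair from which no unilateral deviation, of any block length, gains more than η. A pair $R$ belongs to the region $\mathcal N_\eta$ if, for every $\delta>0$ and all sufficiently small $\varepsilon$, some η-equilibrium has payoffs within $\delta$ of $R$. This set is closed.

Repetition of blocks is the convention of [2]. Paper [1] writes $X_{i,n}=0$ for $n>N_i$. Read literally, that would let a user outlast its opponent and obtain almost its interference-free rate, contradicting both the theorem of [1] and the theorem of [2] that it extends.

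### The deterministic channel

In terms of the parameters of [1], put $a_i=\overrightarrow n_{ii}$, $b_i=n_{ji}$ and $m_i=\overleftarrow n_{ii}$. We count input *levels* from the top and output *heights* from the bottom.

The output $Y_i$ has $q_i=\max(a_i,b_j)$ bits. It is the modulo-2 sum of the top $a_i$ levels of $X_i$ and the top $b_j$ levels of $X_j$, aligned at the bottom. Transmitter $i$ sees the top $\min(m_i,q_i)$ bits of $Y_i$. After subtracting its own input, transmitter $j$ therefore sees exactly the top
$$k_i=\big(b_i-(q_j-m_j)^+\big)^+$$
levels of $X_i$. We call these levels *monitored*. Define
$$L_i=q_i-b_j,\quad p_i=(a_i-b_i)^+,\quad d_i=(a_i-k_i)^+,\quad e_i=b_i-k_i,\quad \mu_i=\max(p_i,e_j).$$

By [6, Theorem 1], in this notation $\mathcal C$ consists of the $R\ge0$ satisfying, for both $i$,
$$R_i\le\min\{q_i,\max(a_i,k_i)\},\qquad 2R_i+R_j\le q_i+p_i+k_i+\mu_j,$$
$$R_1+R_2\le\min\{q_i+p_j,\ k_1+k_2+\mu_1+\mu_2\}.$$

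The Nash region was found without feedback in [2] and with perfect feedback in [3]. Symmetric noisy feedback was studied in [4]. The main theorem of [1] states that $\mathcal N_\eta=\mathcal C\cap\mathcal B_\eta$, where the box $\mathcal B_\eta$ simplifies to
$$L_i-\eta\le R_i\le q_i-\big(\min(L_j,b_j-k_i)\big)^++\eta .$$

### The Gaussian channel

The outputs and feedback signals are
$$Y_i=g_{ii}X_i+g_{ij}X_j+Z_i,\qquad \tilde Y_i=Y_i+s_i\tilde Z_i,$$
with independent standard Gaussian noises. Perfect feedback is the case $s_i=0$. A strategy must use expected energy at most $N_i$ per block, whatever causal rule the other transmitter follows. The variable $\Omega_i$ may be continuous.

Without feedback, [2] approximates the Nash region within one bit. With perfect feedback, [3] approximates $\mathcal N_\eta$ within one bit for $\eta\ge1$. With noisy feedback, [5] gives inner and outer bounds for $\eta\ge1$. These are the strongest earlier results I know.

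## 2. New results

Put
$$\tau_j=\min(L_j,\ b_j-k_i)-k_j ,$$
which may be negative.

**Theorem 1.** For every deterministic channel and every $\eta>0$, $\mathcal N_\eta$ is the set of $R\in\mathcal C$ satisfying, for both $i$,
$$R_i\ge L_i-\eta,\tag{1a}$$
$$R_i\le\max(a_i,e_j)-\tau_j+\eta,\tag{1b}$$
$$2R_i+R_j\le q_i+k_i+\mu_1+\mu_2-\tau_j+\eta.\tag{1c}$$

**Theorem 2.** For the Gaussian channel with all four gains nonzero, any $s_1,s_2\in[0,\infty)$, and every $\eta>0$,
$$\mathcal N_\eta=\Big\{R\in\mathcal C:\ R_i\ge\tfrac12\log\Big(1+\frac{g_{ii}^2}{1+g_{ij}^2}\Big)-\eta,\ \ i=1,2\Big\}.$$

Theorem 2 holds however noisy the feedback is. It does not compute the Gaussian capacity region, which is known within 4.4 bits [6]. It shows that the Nash region involves no other unknown.

The region of Theorem 1 contains $\mathcal C\cap\mathcal B_\eta$. Indeed, the upper bound of $\mathcal B_\eta$ implies (1b), and adding it to $R_1+R_2\le k_1+k_2+\mu_1+\mu_2$ gives (1c). The inclusion can be strict.

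### A counterexample to the theorem of [1]

Take $(\overrightarrow n_{11},\overrightarrow n_{22},n_{12},n_{21},\overleftarrow n_{11},\overleftarrow n_{22})=(7,6,4,4,5,0)$. This is an example used in [1], whose theorem gives $R_1\le5+\eta$.

Levels 1–4 of $X_2$ collide with levels 4–7 of $X_1$ at receiver 1. Levels 1–4 of $X_1$ collide with levels 3–6 of $X_2$ at receiver 2. Transmitter 1 monitors levels 1 and 2 of $X_2$. Consider the following strategies, of block length $N$.

- User 2 sends fresh message bits on levels 1 and 6, and zeros elsewhere.
- User 1 sends fresh message bits on all levels except level 4. It keeps level 4 at zero until it sees a 1 on level 2 of $X_2$. It then sends random bits on level 4 for the rest of the block.

The rates are $(6,2)$, with no errors. User 1 cannot convey more than 6 bits per use, since one of its seven output bits is masked by a fresh uniform bit.

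For user 2, levels 3–5 are always masked. Before the trigger, only levels 1 and 6 carry information. After it, only levels 1 and 2 do. The trigger itself conveys $O(\log N)$ bits. Hence $(6,2)\in\mathcal N_\eta$ for every $\eta>0$, contradicting [1] when $\eta<1$.

As $\eta\to0$, Theorem 1 gives the quadrilateral with vertices $(3,2),(6,2),(5,4),(3,4)$, in place of $[3,5]\times[2,4]$. Scaling all six parameters makes the difference arbitrarily large.

### No box gives the right answer

For parameters $(6,6,3,3,4,4)$, the limiting region has vertices $(3,3),(4.5,3),(4,4),(3,4.5)$. The point $(4.5,3.5)$ lies in $\mathcal C$ and in every box containing these vertices. It violates (1c) when $\eta<1/2$.

### Ideas used

Trigger strategies, statistical tests of compliance, and undetectable deviations come from repeated games [8, 9, 10]. Punishment was applied to spectrum sharing, with interference treated as noise, in [11]. Padding a code with common randomness, and deviating by filling unused levels, come from [2]. Our linear code adapts the rate splitting and relaying of [6, 7], adding a stream that is kept out of the upper part of the opponent's output.

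## 3. Two standard facts

A *policy* of length $N$ for user $i$ is a random *seed* $\Theta$ together with rules giving each input as a function of $\Theta$ and the past feedback. The two users have independent seeds. Over a window whose length is a multiple of both block lengths, a strategy is a policy whose seed consists of its messages and randomness.

**(F)** By Fano's inequality for bit errors, a payoff $\rho_i$ over such a window satisfies $N\rho_i(1-h_2(\varepsilon))\le I(\Theta_i;Y_i^N)$ for $\varepsilon<1/2$.

**(S)** If user $j$ restarts independently every $N$ uses, a policy of user $i$ defines a memoryless channel from $\Theta$ to $Y_i^N$. An i.i.d. random codebook of seeds, stored in $\Omega_i$, achieves every rate below $I(\Theta;Y_i^N)/N$ with arbitrarily small error. The seeds actually used are i.i.d., so both users can do this simultaneously.

In particular, $\mathcal N_\eta\subseteq\mathcal C$.

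## 4. The converse of Theorem 1

The definitions give an identity that we use in both halves of the proof:
$$d_j-\mu_j=\tau_j+k_i\qquad\text{if } d_j\ge b_i\text{ and }d_j>0.\tag{2}$$

### Bounds for arbitrary strategies

Fix two policies of length $N$. Let $T_i$ and $S_i$ be the sequences formed by the top $k_i$ and top $b_i$ levels of $X_i$, and let $T=(T_1,T_2)$.

The event $T=(t_1,t_2)$ says that $\Theta_1$ produces $t_1$ when fed $t_2$, and that $\Theta_2$ produces $t_2$ when fed $t_1$. So the seeds remain independent given $T$. Define
$$Nu_i=H(T\mid\Theta_j)=H(T_i\mid\Theta_j),\qquad Nv_i=H(S_i\mid T).$$
Then $0\le u_i\le k_i$ and $0\le v_i\le e_i$.

Conditional independence gives $H(T\mid\Theta_2)=I(\Theta_1;T,\Theta_2)=I(\Theta_1;T)$. Hence $H(T)=N(u_1+u_2)$. Given $\Theta_i$, the sequences $Y_i$ and $(S_j,T)$ determine each other. Also, $S_j$ is a function of $(\Theta_j,T)$. Therefore
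$$I(\Theta_i;Y_i)=H(Y_i)-N(u_j+v_j).\tag{3}$$

Counting the output bits left undetermined gives
$$H(Y_i\mid T)\le N\min\{d_i+v_j,\max(d_i,e_j)\},\qquad H(Y_i\mid T,S_i)\le N\min\{p_i+v_j,\mu_i\}.$$
Together with $H(Y_i)\le Nq_i$, these show that $I(\Theta_i;Y_i)/N$ is at most each of
$$A_i=q_i-u_j-v_j,$$
$$B_i=u_i+\min\{d_i,\ \max(d_i,e_j)-v_j\},$$
$$D_i=u_i+v_i+\min\{p_i,\ \mu_i-v_j\}.$$

Let $\Phi(R)$ be the set of $(u,v)$ with $0\le u_i\le k_i$, $0\le v_i\le e_i$ and $R_i\le\min(A_i,B_i,D_i)$ for both $i$. By (F) and compactness, $\Phi(R)$ is nonempty for every $R\in\mathcal C$. Using $B_i$, and then $A_i+D_1+D_2$, every point of $\Phi(R)$ gives
$$R_i\le\max(a_i,k_i),\qquad 2R_i+R_j\le q_i+k_i+\mu_1+\mu_2-v_j.\tag{4}$$

### Bounds at equilibrium

Let $R\in\mathcal N_\eta$. Take η-equilibria with $\varepsilon\to0$ whose payoffs tend to $R$ and whose parameters $(u,v)$ converge to a point of $\Phi(R)$.

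User $i$ can always send uncoded bits on its top $L_i$ levels. This proves (1a).

If $L_j\le k_j$, then $\tau_j\le\min(0,e_j-k_i)$, and (4) implies (1b) and (1c).

Suppose $L_j>k_j$. Then the top $k_j$ bits of $Y_j$ are exactly $T_j$, and (2) applies. Let user $j$ add fresh uniform bits to all its unmonitored levels. It includes these bits in its seed, removes their effect from its feedback, and otherwise runs its old policy.

Transmitter $i$ sees no change. So the entropy of $Y_j$ given the seed is unchanged, while the entropy of $Y_j$ becomes $H(T_j)+Nd_j$. By (S), (F) and the equilibrium condition, the original variables satisfy
$$H(T_j)+Nd_j\le H(Y_j)+N(\eta+o(1)).$$
We also have $H(Y_j)\le N(u_1+u_2+v_j+\mu_j)$. Using (2) and $u_i\le k_i$, we obtain
$$H(T_j)/N\le u_j+v_j-\tau_j+\eta+o(1).\tag{5}$$

Since $H(Y_i)\le H(T_j)+N\max(a_i,e_j)$, equations (3) and (5) give (1b). Since $H(T_j)\ge Nu_j$, equation (5) gives $v_j\ge\tau_j-\eta$ in the limit, and then (4) gives (1c). ∎

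## 5. Achievability in Theorem 1

Put
$$\beta_i=\min\{k_i,(b_i-d_j)^+\},\qquad c_i=\max(a_i-\beta_i,e_j).$$
Call $(u,v,w)$ *allowed* if $0\le u_i\le k_i$, $0\le v_i\le e_i$ and $0\le w_i\le\min(u_i,k_i-\beta_i)$. Define
$$K_i=\min(A_i,B_i-w_j),\qquad G_i=c_i+u_i-v_j-w_1-w_2.$$
Since $c_i\ge\max(d_i,e_j)$, we have $G_i\ge K_i$ whenever $w_i=0$.

### 5.1 A self-enforcing linear code

**Lemma 3.** Suppose $(u,v,w)$ is allowed and $0\le R_i\le\min(K_i,D_i,G_i)$ for both $i$. For every $\gamma>0$ there is a zero-error strategy pair, with rates within $\gamma$ of $R$, against which no deviation of user $i$ earns more than
$$\frac{\max(K_i,L_i)+\gamma}{1-h_2(\varepsilon)}.$$

**Proof.** A block has $\nu$ rounds of $n$ channel uses, where $n$ and $\nu$ are large. A *stream of rate* $r$ consists of $\lfloor nr\rfloor$ fresh uniform bits per round. User $i$ has streams $O_i,Q_i,V_i,P_i$, of rates $u_i-w_i,\ w_i,\ v_i,\ p_i$ respectively. All streams are zero in round 0.

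*Encoding.* In round $t$, transmitter $i$ puts $O_i(t)$ and $Q_i(t)$, uncoded, on disjoint positions of its monitored levels, with $Q_i(t)$ on levels greater than $\beta_i$. The transmitters then add fixed linear images of the following streams, supported on the indicated levels.

| Stream | Levels of $X_i$ | Levels of $X_j$ | Ceiling at receiver $i$ |
|---|---|---|---|
| $O_1(t-1),O_2(t-1)$ | all | all | $q_i$ |
| $Q_i(t-1)$ | $>\beta_i$ | $>k_j$ | $c_i$ |
| $Q_j(t-1)$ | $>k_i$ | $>\beta_j$ | $d_i$ |
| $V_i(t)$ | $>k_i$ | none | $d_i$ |
| $V_j(t)$ | none | $>k_j$ | $e_j$ |
| $P_i(t)$ | $>b_i$ | none | $p_i$ |

The *ceiling* is the greatest height that the stream can reach. For the third row, note that $w_j>0$ forces $\beta_j<k_j$, and hence $b_j-\beta_j\le d_i$.

Transmitter $j$ subtracts the previous round's streams from the monitored levels of $X_i$ and reads $O_i(t)$ and $Q_i(t)$. It checks that all remaining monitored positions are zero. If the check fails, it sends fresh uniform bits on all levels for the remaining rounds of the block.

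*Choice of the linear maps.* Choose all their columns independently and uniformly on the indicated levels. Let $\mathbf M_i$ be the resulting matrix from the streams in the table to $Y_i(t)$. Its columns are independent, and each is uniform on the vectors supported at heights up to its ceiling.

Expose the $O(n)$ columns in order of increasing ceiling. If a column's subspace has dimension at least $\sqrt n$ more than the current rank, the column fails to raise the rank with probability at most $2^{-\sqrt n}$. With high probability no such failure occurs. Considering the last column that does not raise the rank, if there is one, gives
$$\operatorname{rank}\mathbf M_i\ge n\min_{x\ge0}\phi(x)-o(n),$$
where $\phi(x)$ is $x$ plus the total rate of the streams with ceiling greater than $x$. From the table,
$$\phi(x)-u_j-v_j\ \ge\ \begin{cases}A_i,&x\ge q_i,\\ G_i,&c_i\le x<q_i,\\ B_i-w_j,&d_i\le x<c_i,\\ D_i,&x<d_i.\end{cases}$$
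Thus $\operatorname{rank}\mathbf M_i\ge n(R_i+u_j+v_j)-o(n)$. By the same argument, the map from $V_j(t)$ to $S_j(t)$ has rank $nv_j-o(n)$. Fix maps with these properties for both users.

*Decoding.* If nobody deviates, every check passes. Over a block we then have $Y_i=\Lambda z_i+\Lambda'z_j$, where $z_i$ lists the stream bits of user $i$.

Group the bits as in the table. Then $Y_i(t)$ depends only on group $t$, through $\mathbf M_i$, and on group $t+1$. This block triangular form gives
$$\operatorname{rank}[\Lambda\ \Lambda']\ge(\nu-1)\operatorname{rank}\mathbf M_i.$$
Also $\operatorname{rank}\Lambda'\le\nu n(u_j+v_j)$, because $P_j$ does not affect $Y_i$.

For large $n$ and $\nu$ we can therefore choose $\lceil\nu n(R_i-\gamma)^+\rceil$ columns of $\Lambda$ that are independent modulo the range of $\Lambda'$. Make the corresponding bits the message, and put the other bits of $z_i$ into $\Omega_i$. Receiver $i$ decodes without error.

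*Deviations.* Let user $i$ use any policy, with seed $\Theta$, during one block of user $j$. Let $\kappa\in\{0,\dots,\nu\}$ be the number of rounds before the first failed check.

In those rounds, the part of $Y_i$ above height $d_i$ is a fixed function of two things: the values of $O_1,O_2,Q_i$ recorded by transmitter $j$, and the contribution of $V_j$ above height $d_i$. The latter has at most $n\min\{v_j,(e_j-d_i)^+\}$ dimensions per round. The stream $Q_j$ does not appear there. Since
$$\min\big\{q_i,\ d_i+u_1+u_2-w_j+\min(v_j,(e_j-d_i)^+)\big\}=K_i+u_j+v_j,$$
counting the possible outputs for each value of $\kappa$ gives
$$H(Y_i)\le\log(\nu+1)+n\,\mathbb E\big[\kappa(K_i+u_j+v_j)+(\nu-\kappa)q_i\big].$$

Next, $H(Y_i\mid\Theta)=H(S_j\mid\Theta)$. The seed $\Theta$ and the earlier rounds of $S_j$ determine whether user $j$ is punishing. Given these, $S_j(t)$ has entropy $nb_j$ if it is, and at least $n(u_j+v_j)-o(n)$ if it is not. Hence
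$$H(Y_i\mid\Theta)\ge n\,\mathbb E\big[\kappa(u_j+v_j)+(\nu-\kappa-1)b_j\big]-\nu\,o(n).$$
Subtracting gives $I(\Theta;Y_i)\le\nu n(\max(K_i,L_i)+\gamma)$ for large $n$ and $\nu$, uniformly over policies.

For a deviation spanning several blocks, use the chain rule and include the earlier outputs in the seed for each block. Then apply (F). ∎

### 5.2 Choosing the parameters

**Lemma 4.** If $R\in\mathcal C$ satisfies (1a)–(1c) with $\eta\ge0$, there is an allowed $(u,v,w)$ such that, for both $i$,
$$R_i\le\min(K_i,D_i,G_i)\qquad\text{and}\qquad K_i\le R_i+\eta.$$

**Proof.** Choose $(u,v)\in\Phi(R)$ maximizing $u_1+u_2+v_1+v_2$. If $\min(A_i,B_i)\le R_i+\eta$ for both users, take $w=0$. Otherwise assume, by symmetry, that $A_2>R_2+\eta$ and $B_2>R_2+\eta$.

*Consequences of maximality.* Raising $u_1$ lowers only $A_2$, so $u_1=k_1$. Then $v_1<e_1$, since otherwise $A_2=L_2\le R_2+\eta$. Any small increase of $v_1$ must violate $R_2\le D_2$. Therefore
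$$R_2=u_2+v_2+\mu_2-v_1,\qquad \mu_2-v_1\le p_2.\tag{6}$$
As $e_1-v_1\le p_2\le d_2$, we have $B_2=u_2+\max(d_2,e_1)-v_1$. Put
$$\theta=\max(d_2,e_1)-\mu_2,\qquad \Delta=B_2-R_2-\eta=\theta-v_2-\eta>0.$$
Since $\theta>0$, we have $d_2>e_1$. It follows that
$$\theta=d_2-\mu_2\le\min(d_2-e_1,e_2),\qquad \beta_1=(b_1-d_2)^+,\qquad k_1-\beta_1=\min(k_1,d_2-e_1).\tag{7}$$
In particular, $v_2<e_2$.

Raising $v_1$ and $v_2$ by the same small amount does not lower $D_1$ or $D_2$, and keeps $A_2$ and $B_2$ above $R_2$. It must therefore violate $R_1\le A_1$ or $R_1\le B_1$. Hence
$$R_1=A_1\qquad\text{or}\qquad R_1=B_1=k_1+\max(d_1,e_2)-v_2.\tag{8}$$

*The modification.* Set $w_2=0$, $w_1=\min(\Delta,k_1)$ and $s=\Delta-w_1$. Replace $(u_2,v_2)$ by $(u_2-s,v_2')$, where $v_2'=v_2+s$. By (7), $w_1\le k_1-\beta_1$ and $v_2'\le e_2$.

The quantities $A_2$ and $D_2$ are unchanged, and $K_2$ becomes $R_2+\eta$. Since $w_2=0$, all requirements for user 2 hold.

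For user 1, we now have $G_1=c_1+k_1-\theta+\eta$.

- If $\beta_1=0$, then (2) shows that $G_1$ is the right side of (1b).
- If $\beta_1>0$, then (7) gives $\theta\le\min(k_1-\beta_1,e_2)$, so $G_1\ge\max(a_1,k_1)\ge R_1$ by (4).

So $R_1\le G_1$ in both cases. If $s=0$, then $A_1,B_1,D_1$ are unchanged, and (8) finishes the proof.

Suppose $s>0$. Then $\theta>k_1$, so $d_2>b_1$, and (2) gives $v_2'=\tau_2-\eta$. By (1b),
$$R_1\le\max(a_1,e_2)-v_2'\le k_1+\max(d_1,e_2)-v_2'.$$
This shows that $R_1\le B_1$ still holds. It also excludes the second case of (8), so $R_1=A_1$, which the modification preserves. Hence $K_1=R_1$. Moreover $u_2+v_2=q_1-R_1\ge v_2'$, so $u_2-s\ge0$.

Finally, adding $R_1=A_1$ to (6) gives $R_1+R_2=q_1+\mu_2-v_1$. Subtracting this from (1c) gives
$$R_1\le k_1+v_1+\mu_1-v_2'.$$
So $R_1\le D_1$ still holds as well. ∎

**End of the proof of Theorem 1.** Suppose $R\in\mathcal C$ satisfies (1a)–(1c) with some $\eta'\in[0,\eta)$ in place of η. Lemma 4 gives parameters with $\max(K_i,L_i)\le R_i+\eta'$. For small $\gamma$ and $\varepsilon$, the pair in Lemma 3 is then an η-equilibrium. Hence $R\in\mathcal N_\eta$.

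The point $(L_1,L_2)$ lies in $\mathcal C\cap\mathcal B_0$, so it satisfies (1a)–(1c) with $\eta=0$. Moving any point of the claimed region slightly toward it gives a point of the kind just treated. Since $\mathcal N_\eta$ is closed, the theorem follows. ∎

## 6. Proof of Theorem 2

In this section $L_i=\frac12\log\big(1+g_{ii}^2/(1+g_{ij}^2)\big)$.

The converse is the bound of [3, 5]. Let user $i$ send i.i.d. standard Gaussian symbols during a block of user $j$, of length $N$. Each $X_{i,t}$ is independent of $(X_{j,t},Z_{i,t})$. Gaussian noise is the worst additive noise of a given power, so by convexity
$$I(X_i^N;Y_i^N)\ge\sum_tI(X_{i,t};Y_{i,t})\ge\sum_t\tfrac12\log\Big(1+\frac{g_{ii}^2}{1+g_{ij}^2\,\mathbb EX_{j,t}^2}\Big)\ge NL_i.$$
By (S), every η-equilibrium pays user $i$ at least $L_i-\eta$.

For achievability, we first find codes at which undetectable deviations gain almost nothing. We then build a test for the remaining deviations, and finally attach a punishment to the test.

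### 6.1 Tools

A *stage* of length $n$ is a pair of finite sets $\mathcal X_1,\mathcal X_2\subset\{x\in\mathbb R^n:\|x\|^2\le n\}$. A policy of user $i$ is *proper* if its input sequence always lies in $\mathcal X_i$. For a pair of policies, write $I_i=I(\Theta_i;Y_i^n)$. By (S), every proper pair has $(I_1,I_2)/n\in\mathcal C$.

Write $\mathbb E_{\pi,x'}$ for expectation when a policy $\pi$ is run against a fixed input sequence $x'$ of the other user. The *kernel* $P_\pi(x\mid x')$ of a proper policy is its probability of sending $x\in\mathcal X_i$ against $x'\in\mathcal X_j$.

Let user $i$ use any policy $\pi$, and let user $j$ use a proper policy $\sigma_j$. Let $\xi$ and $\zeta$ be nonnegative functions of the seed and observations of user $i$ and user $j$ respectively. Then
$$\mathbb E[\xi\zeta]=\sum_{x'\in\mathcal X_j}\mathbb E_{\pi,x'}\big[\xi\,\chi(x',X_i)\big],\qquad \chi(x',x)=\mathbb E_{\sigma_j,x}\big[\zeta\,\mathbf 1\{X_j=x'\}\big].\tag{9}$$
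Indeed, by causality, $X_j=x'$ in the joint run exactly when $\sigma_j$ answers with $x'$ to the sequence that $\pi$ produces against $x'$. The two links have independent seeds and noises, so integrating out those of link $j$ gives (9).

Two consequences of (9) are used below:

- $\mathbb E\xi\le\sum_{x'}\mathbb E_{\pi,x'}\xi$.
- For proper $\pi$, the expectation $\mathbb E\zeta$ is a linear function of $P_\pi$. This applies in particular to the bit error probability of user $j$.

**Lemma 5.** Let $Y_m,Y_m'\in\mathbb R^n$ have uniformly bounded second moments, and conditional densities at most 1 given $\Theta_m$. If $\Pr(Y_m\ne Y_m')\to0$, then $I(\Theta_m;Y_m)-I(\Theta_m;Y_m')\to0$.

**Proof.** Drop the index $m$. Let $E=\{Y\ne Y'\}$ and $\delta=\Pr(E)$. Conditioning on $\mathbf 1_E$ changes each mutual information by at most $h_2(\delta)$, and the two agree given $E^c$. Given $E$, the differential entropies satisfy
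$$h(Y\mid E)\le\tfrac n2\log\big(O(1)/\delta\big),\qquad h(Y\mid\Theta,E)\ge\mathbb E\big[\log\Pr(E\mid\Theta)\,\big|\,E\big]\ge\log\delta.$$
The last step is Jensen's inequality for $x\log x$. Hence $\delta\,I(\Theta;Y\mid E)\to0$, and likewise for $Y'$. ∎

Our channel outputs satisfy the density condition, because each symbol contains fresh standard Gaussian noise.

### 6.2 Codes with no profitable undetectable deviation

Call $R$ *enforceable* if for every $\gamma>0$ there are a stage, a proper pair $\sigma$, and $\delta_0>0$ such that, for both $i$,
$$I_i(\sigma)\ge n(R_i-\gamma),\tag{10a}$$
$$I_i(\pi,\sigma_j)\le n(R_i+\gamma)\quad\text{for every proper }\pi\text{ with }\|P_\pi-P_{\sigma_i}\|_\infty\le\delta_0.\tag{10b}$$

**Lemma 6.** Every $R\in\mathcal C$ is enforceable. Moreover, $n$ can be taken arbitrarily large, with $\|x\|^2=n$ for all $x\in\mathcal X_1\cup\mathcal X_2$.

**Proof.** The enforceable set is closed. To see that it is convex, concatenate two stages and their policies. Let $\pi$ be a proper policy whose kernel is close to the product kernel. Its first part has kernel close to the first factor. Its second part is a policy whose seed includes the observations from the first part. By (9), the kernel of that policy is a linear function of $P_\pi$, so it is close to the second factor. By the chain rule, $I_i$ is at most the sum of the informations of the two parts. Concatenating in suitable proportions gives convexity.

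Next, every point of $\mathcal C$ is approached by proper codes with vanishing bit error. Repeat a good code many times, append a proportionally short silence, and stop transmitting if the energy would exceed the total length. By the law of large numbers, this changes the bit error arbitrarily little. Then round the inputs toward zero to a large, fine, finite grid. As the grid grows and is refined, the joint density of outputs and feedback noises given the seeds converges pointwise. By Scheffé's lemma, the error probabilities converge.

Let $R_i^*=\max_{R\in\mathcal C}R_i$. Every linear functional attains its maximum over $\mathcal C$ at a point of one of the following three types. It therefore suffices to show that these points are enforceable.

*(a) The origin.* Take $\mathcal X_1=\mathcal X_2=\{0\}$.

*(b) A maximizer $R$ of a functional with two positive weights.* Take a proper code $\sigma$ with rates near $R$ and small bit error. Then (F) gives (10a). If $P_\pi$ is close to $P_{\sigma_i}$, user $j$ still has small bit error, so $I_j(\pi,\sigma_j)/n\ge R_j-o(1)$. Since $(I_1,I_2)/n\in\mathcal C$, maximality gives $I_i(\pi,\sigma_j)/n\le R_i+o(1)$.

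*(c) The point $(R_1^*,0)$, and symmetrically $(0,R_2^*)$.* Take a proper code in which user 1 has rate near $R_1^*$ and small error, and keep user 1's part $\sigma_1$. The closure $\mathcal K$ of the set of kernels of user 2 is compact and convex. User 1's error is linear on $\mathcal K$, so it is minimized at an extreme point $P^*$. We claim that
$$P_{\pi_m}\to P^*\quad\Longrightarrow\quad I_2(\sigma_1,\pi_m)\to0.\tag{11}$$
Given the claim, any $\sigma_2$ with kernel close enough to $P^*$ works. User 1 keeps its small error, (11) gives (10b) for user 2, and $I_1\le nR_1^*$ for every proper pair.

To prove (11), take independent copies $\Theta,\Theta'$ of the seed of $\pi_m$. Fix a time $t$ and symbols $a\ne a'$. Let $E$ be the event that, on the observed feedback, the two seeds prescribe the same inputs before time $t$, and prescribe $a$ and $a'$ respectively at time $t$.

Let $\pi^+$ follow $\Theta$, but switch to $\Theta'$ from time $t$ on if $E$ occurs. Let $\pi^-$ follow $\Theta'$, but switch to $\Theta$ on the same event. Both are proper policies. Against a fixed $x'$ and with the same noise, they merely exchange the two runs on $E$. Therefore
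$$P_{\pi^+}+P_{\pi^-}=2P_{\pi_m}.$$
Since $P^*$ is extreme and $\mathcal K$ is compact, $P_{\pi^+}\to P^*$. But against $x'$, the probability of sending $a$ at time $t$ is smaller under $\pi^+$ than under $\pi_m$ by exactly $\Pr(E)$. So $\Pr(E)\to0$.

There are finitely many choices of $t,a,a',x'$. By (9), the probability that the two seeds ever disagree against $\sigma_1$ tends to zero. Thus, with the same noise and the same seed of user 1, the outputs produced by $\Theta$ and by $\Theta'$ agree with probability tending to one. The second output is independent of $\Theta$, so Lemma 5 proves (11).

For the last assertion, concatenate the stage with itself to make $n$ large. Then append to each $x\in\mathcal X_i$ the symbol $\sqrt{n+1-\|x\|^2}$. This leaves the kernels unchanged and increases each information by at most $O(\log n)$. ∎

### 6.3 A test for all other deviations

Fix $R\in\mathcal C$ and $\gamma>0$. Take a stage from Lemma 6 with $n\ge1/\gamma$ and with all sequences of energy exactly $n$.

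Let $\lambda_i>0$ be the derivative at $P=1$ of $\frac12\log\big(1+g_{ii}^2P/(1+g_{ij}^2)\big)$. For any finite-energy policy $\pi$ of user $i$, proper or not, define
$$\Psi(\pi,\cdot)=I_i(\pi,\cdot)-\lambda_i\big(\mathbb E\|X_i\|^2-n\big).$$
This is concave under mixing of policies, when the mixing index is included in the seed. The Gaussian maximum-entropy bound and the tangent line at $P=1$ give
$$\Psi\le nL_i\quad\text{against i.i.d. standard Gaussian jamming.}\tag{12}$$
Against a proper policy, $I_i\le\frac n2\log\big(1+2g_{ij}^2+2g_{ii}^2\,\mathbb E\|X_i\|^2/n\big)$. So there is a constant $c>0$, depending only on $n$ and the gains, such that
$$\Psi\le c-\tfrac12\lambda_i\,\mathbb E\|X_i\|^2\quad\text{against every proper policy.}\tag{13}$$

Let $\sigma_i^\alpha$ follow $\sigma_i$ with probability $1-\alpha$. With probability $\alpha$ it *probes*: it sends a uniformly random element of $\mathcal X_i$, ignoring feedback. Using Lemma 5, fix $0<\alpha\le\frac12\min(1,\delta_0)$ so small that $\alpha c\le n\gamma$ and $I_i(\sigma^\alpha)\ge n(R_i-2\gamma)$ for both users.

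**Lemma 7.** There are $\delta>0$ and a bounded vector-valued function $\psi$ of user $j$'s seed and feedback, with mean zero under $\sigma^\alpha$, such that every finite-energy policy $\pi$ satisfies
$$\|\mathbb E_{\pi,\sigma_j^\alpha}\psi\|_\infty\le\delta\quad\Longrightarrow\quad\Psi(\pi,\sigma_j^\alpha)\le n(R_i+3\gamma).$$

**Proof.** When user $j$ probes with $x'$, it observes
$$V=(\tilde Y_j-g_{jj}x')/g_{ji}=X_i+G,$$
where $G$ is a nondegenerate Gaussian vector independent of $X_i$.

For $x\in\mathcal X_i$ and small $\delta$, put $\varphi_x(z)=(1-\|z-x\|/\delta)^+$. There is a bounded function $\psi_x$ with
$$|\mathbb E\psi_x(z+G)-\varphi_x(z)|\le\delta\quad\text{for all }z.$$
To obtain it, approximate $\varphi_x$ uniformly by a function whose Fourier transform is smooth and compactly supported, and divide that transform by the characteristic function of $G$.

Let $\psi$ have the coordinates
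$$\frac{|\mathcal X_j|}{\alpha}\,\mathbf 1\{j\text{ probes with }x'\}\,\psi_x(V),\qquad (x,x')\in\mathcal X_i\times\mathcal X_j,$$
each centered by its mean under $\sigma^\alpha$. For small $\delta$, the hypothesis of the lemma then implies
$$\big|\mathbb E_{\pi,x'}\varphi_x(X_i)-P_{\sigma_i^\alpha}(x\mid x')\big|\le3\delta\quad\text{for all }x,x'.\tag{14}$$

Suppose the conclusion fails along a sequence $\delta_m\to0$, for policies $\pi_m$. By (13), their energies against $\sigma_j^\alpha$ are bounded, and hence so are their energies against $\sigma_j$.

Sum (14) over $x$. It follows that $X_i$ is within $\delta_m$ of $\mathcal X_i$ with probability tending to one, against each $x'$. By (9), the same holds against $\sigma_j$. In particular, $\liminf_m\mathbb E\|X_i\|^2\ge n$ against $\sigma_j$.

Define a proper policy $\pi_m'$ as follows. It computes the symbol that $\pi_m$ would send on the same seed and feedback. It then sends the nearest symbol that keeps its own input a prefix of an element of $\mathcal X_i$. For large $m$, whenever the sequence prescribed by $\pi_m$ is within $\delta_m$ of $x\in\mathcal X_i$, the policy $\pi_m'$ sends $x$.

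Couple the runs of $\pi_m$ and $\pi_m'$ one symbol at a time, with the same seeds. While all observations agree, the next outputs are Gaussian vectors whose means differ by $O(|X_{i,t}-X_{i,t}'|)$. Under maximal coupling, with the same feedback noise, the probability that the observations ever differ is at most
$$\sum_{t=1}^n\mathbb E\min\{1,O(|X_{i,t}-X'_{i,t}|)\}\to0,$$
where both inputs are evaluated along the run of $\pi_m$. This holds against $\sigma_j$ and against each $x'$.

Together with (14), it gives $P_{\pi_m'}\to P_{\sigma_i^\alpha}$, and this limit is within $\delta_0/2$ of $P_{\sigma_i}$. By (10b), Lemma 5 and the energy bound above,
$$\limsup_m\Psi(\pi_m,\sigma_j)\le n(R_i+\gamma).$$
Telling receiver $i$ whether user $j$ probes can only increase $I_i$. So by (13),
$$\Psi(\pi_m,\sigma_j^\alpha)\le(1-\alpha)\Psi(\pi_m,\sigma_j)+\alpha c\le n(R_i+2\gamma)+o(1).$$
This contradicts the choice of $\pi_m$. ∎

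### 6.4 The equilibrium

A block consists of $\nu$ stages. User $i$ uses an i.i.d. random codebook of seeds of $\sigma_i^\alpha$, stored in $\Omega_i$, carrying $\lfloor\nu n(R_i-3\gamma)^+\rfloor$ bits. Each transmitter keeps the running sum of its statistic $\psi$. Once the sup norm of this sum exceeds $\nu^{2/3}$, it stops updating the sum and sends i.i.d. standard Gaussian noise for the rest of the block.

Every stage has conditional expected energy $n$, so the power constraint holds against every opponent.

If the triggers are disabled and nobody deviates, the stages are i.i.d. and $\psi$ has mean zero. By Kolmogorov's maximal inequality, a trigger therefore fires with probability $O(\nu^{-1/3})$. By (S), both error probabilities tend to zero as $\nu\to\infty$.

Now let user $i$ deviate. Take a window of $M$ blocks of user $j$ that also contains a whole number of the deviator's blocks. Let $\Xi_b$ consist of the deviator's seed $\Theta$, all observations before stage $b$, and the seeds used by user $j$ before stage $b$. It determines user $j$'s mode in stage $b$, cooperative or jamming. It is independent of the seed and noise that user $j$ uses in that stage. The mode carries at most one bit, so
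$$I(\Theta;Y_i)\le\sum_bI(\Xi_b;Y_i^{(b)})\le\sum_b\big[1+I(\Xi_b;Y_i^{(b)}\mid\text{mode}_b)\big].$$

Given the mode, $\Xi_b$ is the seed of a one-stage policy. Let $\kappa$ be the expected number of cooperative stages. Let $\bar\pi$ be the mixture of the policies used against the cooperative mode, giving stage $b$ the weight $\Pr(\text{stage }b\text{ is cooperative})/\kappa$. The deviator's total expected energy is at most $M\nu n$. By concavity and (12),
$$I(\Theta;Y_i)\le M\nu+\kappa\,\Psi(\bar\pi,\sigma_j^\alpha)+(M\nu-\kappa)\,nL_i.$$

The vector $\kappa\,\mathbb E_{\bar\pi,\sigma_j^\alpha}\psi$ is the expected total of the $M$ stopped sums. Its sup norm is therefore at most $M(\nu^{2/3}+\sup\|\psi\|_\infty)$. So one of two cases holds.

- Lemma 7 applies to $\bar\pi$, and $\Psi(\bar\pi,\sigma_j^\alpha)\le n(R_i+3\gamma)$.
- We have $\kappa\le M(\nu^{2/3}+\sup\|\psi\|_\infty)/\delta$. Then (13) gives $\kappa\Psi\le\kappa c\le M\nu n\gamma$ for large $\nu$.

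In both cases, uniformly over deviations,
$$I(\Theta;Y_i)\le M\nu n\big(\max(R_i,L_i)+4\gamma\big).$$

Suppose $R_i\ge L_i-\eta'$ for both users, where $0\le\eta'<\eta$. By (F), no deviation earns more than $(R_i+\eta'+4\gamma)/(1-h_2(\varepsilon))$. Complying earns at least $R_i-4\gamma$ once $\nu$ is large enough for the given $\varepsilon$. For small $\gamma$ and $\varepsilon$ this is an η-equilibrium, so $R\in\mathcal N_\eta$.

Finally, $(L_1,L_2)\in\mathcal C$, by treating interference as noise. Moving toward this point and using that $\mathcal N_\eta$ is closed gives the rest of the claimed region. ∎

## References

1. V. Quintero, S. M. Perlaza, J.-M. Gorce, H. V. Poor, "Nash region of the linear deterministic interference channel with noisy output feedback," ISIT 2017, arXiv:1705.04051.
2. R. A. Berry, D. N. C. Tse, "Shannon meets Nash on the interference channel," *IEEE Trans. Inf. Theory* 57 (2011), arXiv:1007.1756.
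3. S. M. Perlaza, R. Tandon, H. V. Poor, Z. Han, "Perfect output feedback in the two-user decentralized interference channel," *IEEE Trans. Inf. Theory* 61 (2015), arXiv:1306.2878.
4. S. M. Perlaza, R. Tandon, H. V. Poor, "Symmetric decentralized interference channels with noisy feedback," ISIT 2014.
5. V. Quintero, S. M. Perlaza, J.-M. Gorce, H. V. Poor, "Approximate Nash region of the Gaussian interference channel with noisy output feedback," ITW 2018, arXiv:1809.06968.
6. V. Quintero, S. M. Perlaza, I. Esnaola, J.-M. Gorce, "Approximate capacity region of the two-user Gaussian interference channel with noisy channel-output feedback," *IEEE Trans. Inf. Theory* 64 (2018), arXiv:1611.05322.
7. C. Suh, D. N. C. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory* 57 (2011), arXiv:1005.3338.
8. J. W. Friedman, "A non-cooperative equilibrium for supergames," *Rev. Econ. Stud.* 38 (1971).
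9. R. Radner, "Monitoring cooperative agreements in a repeated principal-agent relationship," *Econometrica* 49 (1981).
10. E. Lehrer, "Nash equilibria of n-player repeated games with semi-standard information," *Int. J. Game Theory* 19 (1990).
11. R. Etkin, A. Parekh, D. Tse, "Spectrum sharing for unlicensed bands," *IEEE J. Sel. Areas Commun.* 25 (2007).
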